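# Periodic orbit spectrum in terms of the first band of Ruelle–Pollicott resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known formulas relating the periodic orbits of a chaotic flow to its Ruelle–Pollicott resonances weight each orbit by its stability. We remove this weight exactly, for smooth three-dimensional contact Anosov flows with orientable unstable bundle whose expansion rates differ by a factor less than two. This class contains the geodesic flows of strictly 1/4-pinched oriented surfaces. The sum of $e^{-\gamma t}$ over the first band of resonances is shown to have a delta peak at every positive and negative multiple of each period, with a remainder that decays as a power of the frequency. The weights of an orbit at opposite times differ by exactly its primitive period. An explicit formula for the density of periods follows, in which the stability factor is replaced by a hyperbolic sine of the resonances. The first band therefore determines all the periods, with their multiplicities.

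PACS numbers: 05.45.-a, 05.45.Mt

## 1 Introduction

A fully chaotic flow has infinitely many periodic orbits, all of them isolated. The periods $\tau_p$ of the primitive ones define the density
$$\rho(\tau)=\sum_p\delta(\tau-\tau_p).\tag{1}$$
A second discrete set attached to the flow consists of the Ruelle–Pollicott resonances $\gamma$. These are the eigenvalues of the classical evolution operator, and they govern the decay of correlations [2,3]. The two sets meet in the trace of that operator [4,5],
$$\sum_\gamma e^{-\gamma\tau}=\sum_p\sum_{k\ge1}\frac{\tau_p}{|\det(M_p^k-1)|}\,\delta(\tau-k\tau_p),\tag{2}$$
where $M_p$ is the monodromy matrix. Leboeuf [1] inverted this relation with the Möbius function $\mu$ and obtained
$$\rho(\tau)\approx\frac1\tau\sum_m\frac{\mu(m)}m\,|\det(M_{\tau/m}-1)|\sum_\gamma e^{-\gamma\tau/m}.\tag{3}$$
His derivation takes (2) for granted and replaces the stability factor of each orbit by a function of its period alone. The replacement is exact on surfaces of constant curvature. In general it is an approximation, and the function must be supplied in addition to the resonances.

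Later work has clarified the status of (2). It is a theorem for analytic [6] and certain ultradifferentiable [7] Anosov flows. For $C^\infty$ flows, the resonances in a strip reproduce it up to a remainder whose bound decays in time but grows with the frequency [8]. For contact flows the resonances form vertical bands [9].

The result closest to ours is Faure's trace formula for an isolated first band of a geodesic flow [10, Theorem 1.17], which has a precursor for maps [11]. On a surface, its remainder at frequency $\omega$ and large time $\tau$ is $O(|\omega|e^{-c\tau})$. A single orbit contributes a term of constant size in $\omega$, so this bound does not isolate the individual peaks. In all these formulas, moreover, the orbits carry stability weights.

Our purpose is to obtain the density (1) from the first band $\mathcal B$ and nothing else. For the flows specified in § 2, we prove a trace formula whose remainder at fixed time is $O(|\omega|^{-\delta_0})$, with $\delta_0>0$. It also holds at negative times, and comparing the two signs eliminates the stabilities. The main result is that the number $\mathcal N(\tau)$ of primitive orbits of period exactly $\tau>0$ is
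$$\mathcal N(\tau)=\frac{4\sqrt\pi}{\tau}\sum_{m\ge1}\mu(m)\lim_{\Omega\to\infty}\frac1\Omega\sum_{\gamma\in\mathcal B}e^{\gamma^2/\Omega^2}\sinh\frac{\gamma\tau}{m},\tag{4}$$
where only finitely many $m$ contribute. No analyticity, and no simplicity or separation of the periods, is assumed.

Several ingredients come from earlier work. The existence of the band is due to Faure and Tsujii [9], and the horocyclic invariance of its states to Faure and Guillarmou [12]. We rederive both in a norm adapted to traces, following the strategy of Cekić–Guillarmou and Dyatlov [13]. Guillemin [4] interpreted Selberg's formula through the horocycle foliation. Reading peaks from a high-frequency limit goes back to Landau and to Duistermaat–Guillemin [14]. The Möbius step is that of [1].

We first introduce averages along the horocycles (§ 2) and use them to separate the first band (§ 3). Its trace is computed in § 4, and the density of periods in § 5. Examples are given in § 6, and § 7 discusses the limits of the method.

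## 2 The evolution operator: horocyclic averages

### 2.1 The flow and its resonances

Let $\phi_t$, with generator $X$, be the Reeb flow of a $C^\infty$ contact form $\alpha$ on a closed connected three-manifold $\mathcal M$. We assume that it is Anosov, with orientable unstable bundle. Let $U$ be a unit unstable vector field, and $S$ the stable field with $d\alpha(U,S)=-1$. Both are $C^{1+\theta}$ for every $\theta<1$ [15]. They satisfy $d\phi_tU=\Lambda_t\,U\circ\phi_t$ and $d\phi_tS=\Lambda_t^{-1}S\circ\phi_t$. Our last assumption is the pinching condition
$$C^{-1}e^{\lambda_-t}\le\Lambda_t\le Ce^{\lambda_+t}\quad(t\ge0),\qquad \lambda_+<2\lambda_-.\tag{5}$$
We write $\Lambda_p>1$ for the value of $\Lambda_{\tau_p}$ on the orbit $p$.

The evolution operator is $L^tf=f\circ\phi_{-t}$. The resonances are the poles of the meromorphic continuation of $\int_0^\infty e^{zt}L^t\,dt:C^\infty\to\mathcal D'$. They are repeated according to the rank of the residue, and satisfy $\operatorname{Re}\gamma\ge0$. Fix constants with
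$$\lambda_+/2<\beta_0<\beta<\sigma\lambda_-,\qquad \tfrac12<\sigma<1,$$
and put $\mathcal B=\{\gamma:\operatorname{Re}\gamma<\beta\}$. We shall see that another choice of $\beta$ changes $\mathcal B$ by a finite set, which affects none of the results.

Let $\psi_r$ be the flow of $U$, and $V_rf=f\circ\psi_{-r}$. A tilde denotes the lift of a map to $T^*\mathcal M$. For a covector $\xi$, put
$$\xi_0=\xi(X),\quad \xi_u=\xi(U),\quad \xi_s=\xi(S),\quad \nu=\xi_s/\xi_0,\quad \Gamma=\{\xi_u=0\}.$$
The map $\tilde\phi_t$ sends $(\xi_0,\xi_u,\xi_s)$ to $(\xi_0,\Lambda_t^{-1}\xi_u,\Lambda_t\xi_s)$. The contact condition gives $[U,S]=X+c_2S+c_3U$. Hence, along $\tilde\psi_r$,
$$\dot\xi_u=0,\qquad\dot\xi_0=c_1\xi_u,\qquad\dot\xi_s=\xi_0+c_2\xi_s+c_3\xi_u,$$
where the $c_i$ are $C^\theta$ functions on $\mathcal M$. On $\Gamma$ this reads $\dot\nu=1+c_2\nu$.

### 2.2 Rules of calculation

We denote by $\|\cdot\|_s$ the norm of the Sobolev space $H^s$. A *symbol* is a function homogeneous of degree zero and smooth in $\xi$, whose $\xi$-derivatives are $C^\theta$ in $x$ for all $\theta<1$. We write $\operatorname{Op}$ for left quantization in a finite atlas.

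An operator is *negligible* if it is bounded from $H^s$ to $H^{s'}$ whenever $|s|,|s'|<1$ and $s'<s+1$. Such operators are compact on $H^s$. The sign $\equiv$ means equality up to negligible operators. When we act on functions with $f,Uf\in H^{-\sigma}$, it also allows a negligible operator applied to $Uf$.

Let $F$ be a diffeomorphism that is $C^{1+\theta}$ for all $\theta<1$, and let $F_*f=f\circ F^{-1}$. For $|s|<1$ the following rules hold, uniformly in bounded families.

- **(R1)** $\operatorname{Op}(a)$ and $F_*$ are bounded on $H^s$. Moreover $\operatorname{Op}(a)\operatorname{Op}(a')\equiv\operatorname{Op}(aa')$ and $F_*\operatorname{Op}(a)\equiv\operatorname{Op}(a\circ\tilde F^{-1})F_*$.
- **(R2)** The essential norm of $F_*\operatorname{Op}(a)$ on $H^s$ is at most $C\sup|a|\,|\det dF|^{1/2}(|\tilde F\xi|/|\xi|)^s$.
- **(R3)** If $a$ is smooth, then $[U,\operatorname{Op}(a)]\equiv\operatorname{Op}(\dot a)$.
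- **(R4)** If $a$ vanishes on $\Gamma$, then $\operatorname{Op}(a)=N_1+N_2U$ with $N_1,N_2$ negligible.

These are standard facts of the calculus with limited smoothness [16]. They follow from the bound $\|\Delta_jN\Delta_k\|\le C_\theta2^{-\theta\max(j,k)}$ on the Littlewood–Paley blocks of each remainder $N$.

For large $|j-k|$, the bound holds separately for $\operatorname{Op}(a)$, $F_*$ and $U$. Indeed, mollifying the coefficients at scale $2^{-(1-\epsilon)\max(j,k)}$ makes an error of this size, and the mollified block decays rapidly by non-stationary phase. For bounded $|j-k|$, the kernels are concentrated at distance $2^{-k}$. Freezing $a$ and linearizing $F$ or $U$ then costs $O(2^{-\theta k})$ by Schur's test. The same freezing gives (R2). For (R4), write $a=a'\xi_u/|\xi|$ and use $\operatorname{Op}(\xi_u/|\xi|)\equiv-i(1+\Delta)^{-1/2}U$.

### 2.3 The averages

Let $\mathcal C(\epsilon)=\{|\xi_u|,|\xi_s|\le\epsilon|\xi_0|\}$. Choose $r_0<1/4$ so small that on $\mathcal C(200r_0)$ one has $1/2\le\dot\nu\le2$, and $\xi_u/\xi_0$ changes by at most a factor two during times $|r|\le60r_0$.

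We use two kinds of cutoff, both with smooth symbols valued in $[0,1]$. The symbol of $B_\epsilon$ equals one on $\mathcal C(\epsilon)$ and is supported in $\mathcal C(2\epsilon)$. We put $B=B_{r_0}$. The symbol of $B'$ equals one where $|\xi_s|\le3r_0(|\xi_0|+|\xi_u|)$, and vanishes where $|\xi_s|\ge4r_0(|\xi_0|+|\xi_u|)$.

Take $\vartheta_1,\vartheta_2\in C_c^\infty(-1,1)$ with $\int\vartheta_1=1$ and $\vartheta_2(0)=1$. Take $\kappa\in C_c^\infty(-30r_0,30r_0)$ equal to one on $[-20r_0,20r_0]$. For $\epsilon\le r_0$, define
$$w_\epsilon=\frac{1+c_2\nu}{\epsilon}\,\vartheta_1\Big(\frac\nu\epsilon\Big)\vartheta_2\Big(\frac{\xi_u}{\epsilon\xi_0}\Big),\qquad J_\epsilon=\int\kappa(r)\,V_r\operatorname{Op}(w_\epsilon)\,dr .$$
The symbol $w_\epsilon$ is supported inside $\mathcal C(\epsilon)$. Its integral is one along every orbit of $\tilde\psi_r$ in $\Gamma$ that crosses $\nu=0$. We need four properties of $J_\epsilon$.

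First, the integrands have essential norm $O(1/\epsilon)$. Two of them are microlocalized in disjoint sets when $|r-r'|>4\epsilon$. Expanding $\|J_\epsilon f_j\|_s^2$ along a weakly null sequence gives
$$\|J_\epsilon\|_{\mathrm{ess},H^s}\le C\epsilon^{-1/2}.\tag{6}$$

Second, $UJ_\epsilon=\int\kappa'(r)V_r\operatorname{Op}(w_\epsilon)\,dr$ is bounded on $H^s$. It is microlocalized where $9r_0\le|\nu|\le61r_0$ and $|\xi_u|\le2r_0|\xi_0|$. Thus
$$B'UJ_\epsilon\equiv0,\qquad UJ_\epsilon\equiv B_{70r_0}UJ_\epsilon .\tag{7}$$

Next, (R1) and the identity $V_rf=f-\int_0^rV_{r'}Uf\,dr'$ give
$$J_\epsilon\equiv\operatorname{Op}(\bar w)-\int\kappa(r)\int_0^r\operatorname{Op}(w_\epsilon\circ\tilde\psi_{-r})V_{r'}U\,dr'\,dr .$$
Here $\bar w=\int\kappa(r)\,w_\epsilon\circ\tilde\psi_{-r}\,dr$ equals one on $\Gamma\cap\{|\nu|\le9r_0\}$. By (R4),
$$B'J_\epsilon\equiv B'\quad\text{on functions with }Uf=0 .\tag{8}$$

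Finally, multiply the same expression by $B$. The double integral then involves only trajectories joining $\mathcal C(\epsilon)$ to $\mathcal C(2r_0)$, and these stay in $\mathcal C(2r_0)$. Therefore
$$B\equiv BJ_\epsilon+Q_\epsilon B'U,\tag{9}$$
where $Q_\epsilon$ has the form $Q'B_{2r_0}$, with $Q'$ bounded on $H^s$ for all $|s|<1$.

## 3 The evolution operator: the first band

In this section we construct a projector on the first band and derive two estimates on it.

Let $\mathcal X^s=(1-X^2)^{-s/2}L^2$. For $0\le s\le1$, interpolation and duality show that $H^s\subset\mathcal X^s$ and $\mathcal X^{-s}\subset H^{-s}$, and that $B'$ is bounded on $\mathcal X^s$. Since $X$ is elliptic on the cones, $B_\epsilon$ maps $\mathcal X^s$ to $H^s$ and $H^{-s}$ to $\mathcal X^{-s}$. Moreover,
$$UL^t=L_1^tU,\qquad L_1^t=\Lambda_{-t}L^t,\qquad\|L_1^t\|_{\mathcal X^{\pm s}}\le Ce^{-\lambda_-t}\quad(t\ge0).\tag{10}$$
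The bound holds because $L^t$ is unitary on $\mathcal X^{\pm s}$ and $X\log\Lambda_{-t}$ is bounded uniformly in $t$.

Let $\mathcal E$ be the completion of $C^\infty$ for the norm $(\|f\|_{-\sigma}^2+\|Uf\|^2_{\mathcal X^{-\sigma}})^{1/2}$. It is a Hilbert space of distributions, on which $L^t$ is a strongly continuous group. By (7), $J_\epsilon$ is bounded from $H^{-\sigma}$ to $\mathcal E$. Its image lies in the completion because, by Friedrichs' lemma, the completion contains all $f$ with $f,Uf\in L^2$.

### 3.1 A backward step

Fix a large time $T$, with $\Lambda_T\ge2$, and let $\epsilon_1=r_0/\sup\Lambda_T$. Then $\tilde\phi_T\,\mathcal C(\epsilon_1)\subset\mathcal C(r_0)$. On these cones $|\xi|$ is comparable to the conserved quantity $|\xi_0|$. By (6) and (R2), the essential norm of $BJ_{\epsilon_1}L^{-T}$ on $H^{-\sigma}$ and on $H^{1-\sigma}$ is at most $Ce^{\lambda_+T/2}$. For large $T$ this is less than $e^{\beta_0T}$.

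Put $G=BJ_{\epsilon_1}L^{-T}(1-\Pi_0)$, where $\Pi_0$ projects on a sufficiently large finite number of low modes of the Laplacian. Interpolation and (9) give
$$\|G\|_{H^s}\le e^{\beta_0T}\quad(-\sigma\le s\le1-\sigma),\qquad B\equiv GBL^T+Q_{\epsilon_1}B'U .\tag{11}$$

We also need a forward estimate. Suppose that $f_j\rightharpoonup0$ in $\mathcal E$ and $\|Bf_j\|_{-\sigma}\to0$. By (R4), $f_j=\operatorname{Op}(a)f_j+o(1)$ in $H^{-\sigma}$, for a fixed symbol $a$ supported where $|\xi|\le C|\xi_s|$. On that set $|\tilde\phi_t\xi|\ge C^{-1}e^{\lambda_-t}|\xi|$. So (R2) gives
$$\limsup\|L^tf_j\|_{-\sigma}\le Ce^{-\sigma\lambda_-t}\limsup\|f_j\|_{-\sigma}\qquad(t\ge0).\tag{12}$$

### 3.2 Separation of the band

Suppose that $f_j\rightharpoonup0$ and $(X-z_j)f_j\to0$ in $\mathcal E$, with $\operatorname{Re}z_j\to b<\sigma\lambda_-$. Suppose also that either $z_j$ is bounded or $b>\beta_0$. We claim that $f_j\to0$.

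For each $t$ we have $L^tf_j-e^{-z_jt}f_j\to0$. Applying $U$ and using (10) with large $t$ gives $Uf_j\to0$. Next, $Bf_j\to0$ in $H^{-\sigma}$. If $b>\beta_0$, this follows from (11). If $z_j$ is bounded, it follows because $Bf_j$ is bounded in $H^{1-\sigma}$ by ellipticity. Then (12), with large $t$, proves the claim.

With constant $z_j$, the claim shows that $X-z$ is semi-Fredholm for $\operatorname{Re}z<\sigma\lambda_-$. It is invertible for very negative $\operatorname{Re}z$, so its inverse is meromorphic in this half-plane. Since $C^\infty$ is dense in $\mathcal E$, the poles are the resonances, with the same multiplicities.

When $|\operatorname{Im}z_j|\to\infty$, any bounded sequence with $(X-z_j)f_j\to0$ is weakly null. Thus every closed strip inside $\beta_0<\operatorname{Re}z<\sigma\lambda_-$ contains finitely many resonances, and the resolvent is bounded there at large heights. We may assume that no resonance has real part $\beta$.

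By the Gearhart–Prüss theorem [17], a semigroup on a Hilbert space has an exponential dichotomy across any vertical line on which the resolvent is bounded. There is therefore a bounded projector $\Pi$, commuting with $L^t$, such that
$$\|L^t(1-\Pi)\|_{\mathcal E}\le Ce^{-\beta t},\qquad\|L^{-t}\Pi\|_{\mathcal E}\le Ce^{\beta t}\qquad(t\ge0).\tag{13}$$
The spectrum of $X$ on $\mathcal H=\Pi\mathcal E$ is $\mathcal B$. For $u\in\mathcal H$, we have $Uu=L_1^tUL^{-t}u\to0$ as $t\to\infty$. So $U=0$ on $\mathcal H$.

### 3.3 Two estimates

For every $\epsilon\le r_0$,
$$\|u\|_{\mathcal E}\le C\big(\|B_\epsilon u\|_{-\sigma}+\|u\|_{-20}\big)\qquad(u\in\mathcal H).\tag{14}$$
Otherwise there are unit vectors $u_j\rightharpoonup0$ in $\mathcal H$ with $B_\epsilon u_j\to0$. Then $Bu_j\to0$, because $B\equiv BJ_\epsilon B_\epsilon$ on $\mathcal H$. By (11), $BL^{-nT}u_j\to0$ for every $n$. Applying (12) to $L^{-nT}u_j$ gives $1\le Ce^{(\beta-\sigma\lambda_-)nT}$, which fails for large $n$.

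The second estimate gains almost one derivative. For $0\le s<1-\sigma$ and $g_n=L^{nT}(1-\Pi)J_\epsilon f$,
$$\|g_n\|_{\mathcal E}+\|Bg_n\|_s+\|BUg_n\|_s\le Ce^{-\beta nT}\|f\|_{-\sigma}.\tag{15}$$
To prove it, take $\|f\|_{-\sigma}=1$. The first term is bounded by (13). Since $\Lambda_T\ge2$, (R1) gives
$$B'L^T\equiv B'L^TB',\qquad B'L_1^T\equiv B'L_1^TB'.\tag{16}$$
Put $h_n=Ug_n=L_1^{nT}UJ_\epsilon f$. If $T$ was taken large enough, independently of $s$, then (10) and (16) yield
$$\|B'h_{n+1}\|_{\mathcal X^s}\le\tfrac12e^{-\beta T}\|B'h_n\|_{\mathcal X^s}+Ce^{-\beta nT}.$$
By (7), $B'h_0$ is bounded in $H^s$. Hence $\|B'h_n\|_{\mathcal X^s}\le Ce^{-\beta nT}$, which bounds the third term.

Now (11) reads $Bg_n=GBg_{n+1}+e_n$, with $\|e_n\|_s\le Ce^{-\beta nT}$. Because $\beta>\beta_0$, we have $G^kBg_{n+k}\to0$ in $H^{-\sigma}$. So $Bg_n=\sum_{k\ge0}G^ke_{n+k}$. This series converges in $H^s$ and gives the remaining bound.

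## 4 The trace of the evolution operator on the first band

The aim is now to prove that there is $\delta_0\in(0,1)$, depending only on the flow, such that for every $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$, as $|\omega|\to\infty$,
$$\sum_{\gamma\in\mathcal B}\int\chi(t)e^{(i\omega-\gamma)t}\,dt=\sum_p\sum_{k\ne0}\frac{\tau_p}{|\Lambda_p^k-1|}\,\chi(k\tau_p)e^{i\omega k\tau_p}+O(|\omega|^{-\delta_0}).\tag{17}$$

By complex conjugation we may take $\omega>0$. By the Dixmier–Malliavin theorem [18], $\chi$ is a finite sum of convolutions $\chi_1*\chi_2$ of test functions, with $\operatorname{supp}\chi_1\subset\operatorname{supp}\chi$ and $\operatorname{supp}\chi_2$ arbitrarily close to zero. So assume that $\chi=\chi_1*\chi_2$, and that $I=\operatorname{supp}\chi_1+\operatorname{supp}\chi_2$ avoids zero. Let
$$A=\int\chi(t)e^{i\omega t}L^t\,dt,$$
and define $A_1,A_2$ likewise. Then $A=A_1A_2$.

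Choose $\epsilon_0\le r_0$ so small that $\tilde\phi_{-t}\,\mathcal C(2\epsilon_0)\subset\mathcal C(r_0)$ for all $t$ in $I$ and in the supports of $\chi_1,\chi_2$. Put $B_0=B_{\epsilon_0}$ and $J=J_{\epsilon_0}$. Then $JB_0\equiv J$, and $B_0L^t\equiv B_0L^tB$ for these times.

### 4.1 Trace norms

The operator $(X-i\omega)A$ has the same form as $A$. Hence all the operators $(X-i\omega)^jB_0A$ are bounded on $H^{-\sigma}$, uniformly in $\omega$. For any $\eta>0$, it follows that $B_0A$ is microlocalized where $|\xi_0-\omega|\le\omega^{\eta/2}$ and $|\xi|\asymp\omega$, up to a smoothing operator of size $O(\omega^{-\infty})$.

Let $\Phi$ be a smooth cutoff to a shell $|\xi|\asymp\omega$, with $\Phi B_0A=B_0A+O(\omega^{-\infty})$. We take its kernel to be supported within distance $\omega^{-1/2}$ of the diagonal.

Let $Z$ be bounded from a Hilbert space to $H^{-\sigma}$, and put $W=B_0AZ$. Denote by $[W]_s$ the sum of the norms of $W$ and $UW$ as maps into $H^s$. For $-\sigma\le s<1$ and any measurable set $D\subset\mathcal M$, of volume $|D|$,
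$$\|1_DW\|_{\mathrm{tr},L^2}\le C\omega^{1-s+\eta}|D|^{1/2}[W]_s+C\omega^{-10}\|Z\|.\tag{18}$$

To prove this, note that $[U,\Phi]$ is uniformly bounded on $L^2$. So the norms of $W$ and $UW$ into $L^2$ are at most $C\omega^{-s}[W]_s+O(\omega^{-\infty})\|Z\|$. Localize in a flow box with $X=\partial_3$ and $Ux_1\ge c>0$. Embed the box in a torus, keeping these properties.

Up to $O(\omega^{-\infty})$, the range of $W$ lies in the space $\mathcal V_{-1}$ of trigonometric polynomials with frequencies $|k|\le C\omega$ and $|k_3-\omega|\le\omega^{\eta/2}$. Give this space the norm $q(f)=(\|f\|_0^2+\|Uf\|_0^2)^{1/2}$. The restrictions of its elements to a slice $x_1=\text{const}$ span a space of dimension $d\le C\omega^{1+\eta/2}$. On a slice, the supremum is at most $Cd^{1/2}$ times the $L^2$ norm.

For $j\ge0$, let $\mathcal V_j$ be the subspace of functions that vanish on the slices $x_1\in2^{-j}\mathbb Z$. Integrating along $U$ from the nearest of these slices gives
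$$\sup|f|\le C(d\,2^{-j})^{1/2}q(f)\qquad(f\in\mathcal V_j).$$
The same bound holds for $j=-1$, by the trace inequality along $U$. Thus $1_D:(\mathcal V_j,q)\to L^2$ has Hilbert–Schmidt norm at most $C(d\,2^{-j}|D|)^{1/2}$. The space $\mathcal V_j\ominus\mathcal V_{j+1}$ has dimension at most $2^{j+1}d$, so the trace norm on it is at most $Cd|D|^{1/2}$. Finally, $\mathcal V_j=0$ once $2^j>C\omega$. Summing over $j$ proves (18).

Take $D=\mathcal M$ and insert $\Phi$. Up to terms $O(\omega^{-10})\|Z\|$, we obtain
$$\|W\|_{\mathrm{tr},H^{-\sigma}}\le C\omega^{1-s-\sigma+\eta}[W]_s,\qquad\|W\|_{H^{-\sigma}}\le C\omega^{-s-\sigma}[W]_s.\tag{19}$$
If $Z$ maps into $\mathcal H$, then (14) gives the same bounds for $AZ$. All of this also applies to $A_1$ and $A_2$.

In particular, $A$ is of trace class on $\mathcal H$, with trace norm $O(\omega^2)$. Its generalized eigenspaces for nonzero eigenvalues are finite-dimensional and invariant under $L^t$. They are therefore spanned by generalized eigenvectors of $X$. By Lidskii's theorem, the left side of (17) is $\operatorname{Tr}_{\mathcal H}A$. Weyl's inequality, applied with a narrow positive test function, also shows that the counting function of $\mathcal B$ grows at most polynomially.

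### 4.2 The contribution of the periodic orbits

We next compute $\operatorname{Tr}B_0AJ$. Let $F(x,r,t)=\psi_{-r}\phi_{-t}x$, and let $\mathcal Z$ be the set where $F=x$ and $t\ne0$.

At a point of $\mathcal Z$, the map $\phi_t$ preserves the unstable leaf of $x$, and so has a unique fixed point on it. Hence $\mathcal Z$ has one component for each pair $(p,k)$ with $k\neq0$. On that component $t=k\tau_p$ and
$$x=\psi_y\phi_zx_p,\qquad y\in\mathbb R,\quad z\in\mathbb R/\tau_p\mathbb Z,$$
where $x_p$ is a point of $p$. The value of $r$ is a function of $(y,z)$ that vanishes at $y=0$.

In a chart, put $v=F-x$. On $\mathcal Z$, the derivative of $v$ in $r$ is $-U$, and its derivative in $t$ is $-X$ modulo $U$. On the quotient of $T\mathcal M$ by these two directions, $\partial_xF$ is the holonomy of the leaf, namely multiplication by $\Lambda_p^k$. So $v$ is a submersion along $\mathcal Z$, and
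$$\delta(v)\,dx\,dr\,dt=|\Lambda_p^k-1|^{-1}\,dy\,dz .$$

Near $\mathcal Z$ we can use $(y,z,v)$ as $C^{1+\theta}$ coordinates, and write
$$t=k\tau_p-\zeta\cdot v+O(|v|^{1+\theta}).$$
Differentiating in $r$, $t$ and $x$ shows that $\zeta\in\Gamma$, that $\zeta_0=1$, and that $\zeta$ is fixed by the lift of $F$. Such a covector is unique, since $\Lambda_p^k\ne1$. It is $\zeta=\tilde\psi_y\,\alpha(\phi_zx_p)$, because $\tilde\phi_t$ preserves $\alpha$ and permutes the orbits of $\tilde\psi$ in $\Gamma$.

Let $\mathcal K$ be the kernel of $\operatorname{Op}(w_{\epsilon_0})\Phi B_0$. Up to $O(\omega^{-\infty})$,
$$\operatorname{Tr}B_0AJ=\iiint\chi(t)e^{i\omega t}\kappa(r)\,\mathcal K(F(x,r,t),x)\,dx\,dr\,dt .$$
The kernel is $O(\omega^3(1+\omega|v|)^{-N})$ for every $N$. To relative order $1/\omega$, it is the inverse Fourier transform of $w_{\epsilon_0}$ times the symbol of $\Phi$. Freezing the coefficients and linearizing $t$ therefore costs $O(\omega^{-\theta})$. Fourier inversion in $v$ then leaves, for each pair $(p,k)$,
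$$\frac{\chi(k\tau_p)e^{i\omega k\tau_p}}{|\Lambda_p^k-1|}\iint\kappa(r)\,w_{\epsilon_0}(\zeta)\,dy\,dz .$$
On the support of $w_{\epsilon_0}(\zeta)$ we have $|y|\le2\epsilon_0$. Hence $\kappa(r)=1$ there if $\epsilon_0$ is small enough. The integral over $y$ is one, and the integral over $z$ is $\tau_p$. So $\operatorname{Tr}B_0AJ$ equals the orbit sum in (17), up to $O(\omega^{-\theta})$.

### 4.3 Elimination of the projector

It remains to compare $\operatorname{Tr}_{\mathcal H}A$ with $\operatorname{Tr}B_0AJ$. Take $s=1-\sigma-\eta>0$. A single negligible error would contribute $O(\omega^{2\eta})$ by (19), which is slightly too large. We gain a power of $\omega$ by going $n$ steps backward and then $n$ steps forward, with $n$ proportional to $\log\omega$. Define
$$Y=L^{nT}JG^nBJ:H^{-\sigma}\to\mathcal E .$$

Below, $K>1$ is a constant that is enlarged finitely many times. It is independent of $n$, $\omega$, $\chi$ and $\eta$. Indeed, it only has to bound fixed operators such as $G$ and $L^{\pm T}$ on $\mathcal E$ or on $H^{s'}$, $-\sigma\le s'\le1/2$. Each constant coming from a negligible operator occurs a bounded number of times per term, and is absorbed in $C$.

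For operators into $\mathcal E$ of norm $O(K^n)$, write $Z\sim Z'$ if $B(Z-Z')$ and $BU(Z-Z')$ are $O(K^n)$ as maps into $H^s$. By (R3) and the choice of $\epsilon_0$, this implies
$$[B_0A(Z-Z')]_s\le CK^n,$$
and the same bound with $A_1$ or $A_2$. In the same way, (15) and (11) give
$$[B_0A(1-\Pi)Y]_s+\|(1-\Pi)Y\|_{\mathcal E}\le Ce^{-(\beta-\beta_0)nT}.\tag{20}$$

On $\mathcal H$, iterating (11) shows that $G^nB-BL^{-nT}$ is $O(K^n)$ into $H^s$. By $JB\equiv J$ and (8), the same is true of $B'(JG^nB-L^{-nT})$. Iterating (16) then gives $L^{nT}JG^nB\sim1$ on $\mathcal H$; the $U$-derivative is controlled by (15). Also by (15), $J\sim\Pi J$. Combining these facts with (15), (7) and (8), we obtain
$$Y\sim\Pi Y\sim\Pi J\sim J,\qquad JB_0\sim1\ \text{ on }\mathcal H .\tag{21}$$

On $\mathcal H$, put $P=\Pi YB_0$ and $R=1-P$. Then $R\sim0$. Expanding $A_1RA_2R$ gives the exact identity
$$\operatorname{Tr}_{\mathcal H}A=2\operatorname{Tr}(AP)-\operatorname{Tr}(A_1PA_2P)+\operatorname{Tr}(A_1RA_2R).$$
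By (19), the last term is at most $\|A_1R\|_{\rm tr}\|A_2R\|\le CK^{2n}\omega^{-1+3\eta}$.

In the other two terms, move $B_0$ to the left by cyclicity, so that the traces are taken on $H^{-\sigma}$. Then remove $\Pi$ using (19) and (20). The factors $B_0A_iY$ and $B_0A_i\Pi Y$ are uniformly bounded, by (19) and (21), provided $K^n\le\omega^{1/2}$. We obtain
$$\operatorname{Tr}_{\mathcal H}A=\operatorname{Tr}B_0AJ+2\operatorname{Tr}E_1-\operatorname{Tr}E_2+O\big(K^{2n}\omega^{-1+3\eta}+\omega^{2\eta}e^{-(\beta-\beta_0)nT}\big),\tag{22}$$
where
$$E_1=B_0AY-B_0AJ,\qquad E_2=B_0A_1YB_0A_2Y-B_0AJ .$$

Both operators satisfy $[E_i]_s\le CK^n$. For $E_1$ this is immediate from (21). For $E_2$, apply (21) to each successive difference in the list
$$B_0A_1YB_0A_2Y,\quad B_0A_1JB_0A_2Y,\quad B_0A_1JB_0A_2\Pi J,\quad B_0A\Pi J,\quad B_0AJ .$$

### 4.4 Localization of the errors

The operators $E_i$ no longer contain $\Pi$. They are integrals of products of $O(n)$ factors $L^t$, $V_r$ and pseudodifferential operators. In each product the total flow time lies in $I$.

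Cut off the kernel of each pseudodifferential factor smoothly at distance $\ell$ from the diagonal, where $\omega^{-1/2}\le\ell\le1$. Call the result $E_i^\ell$. The cutoff convolves the symbols in $\xi$, so the factors remain bounded uniformly in $\ell$. The part removed from each factor maps $H^{-\sigma}$ to $H^{1/2}$ with norm $O(\ell^{-5})$.

For the leftmost factor $B_0$, the removed part is smooth. After composition with $A$ or $A_1$ it is $O(\omega^{-\infty})$. Every other truncated factor stands to the right of an average $\int\kappa(r)V_r\,dr$, which also controls the $U$-derivative. Thus (18), with $s=1/2$ and $D=\mathcal M$, together with $\|\Phi\|_{L^2\to H^{-\sigma}}\le C\omega^{-\sigma}$, gives
$$\|(E_i-E_i^\ell)\Phi\|_{\mathrm{tr},L^2}\le CK^n\ell^{-5}\omega^{1/2-\sigma+\eta}.$$

The maps involved are Lipschitz and preserve the unstable foliation. So the kernel of $E_i^\ell\Phi$ is supported on pairs $(x,x')$ such that
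$$d(x,\phi_t\psi_rx')\le CK^n\ell\quad\text{for some }t\in I,\ |r|\le CK^n .$$
Let $D$ be the set of points $x$ for which this holds with $x'=x$ and with the distance bound doubled. Outside $D$ the kernel vanishes near the diagonal. Hence $\operatorname{Tr}(E_i^\ell\Phi)=\operatorname{Tr}(1_DE_i^\ell\Phi)$.

To estimate $|D|$, apply $\phi_{-n'}$, with $n'$ a fixed multiple of $n$ that contracts the range of $r$ to a bounded interval. After enlarging $K$, every point $x$ of $\phi_{-n'}D$ satisfies $d(x,\phi_t\psi_rx)\le CK^n\ell$ for some bounded $r$ and some $t\in I$. Since $v$ is a submersion along $\mathcal Z$, these points lie within $CK^n\ell$ of a compact part of the projection of the surface $\mathcal Z$. The flow preserves volume, so $|D|\le CK^n\ell$.

Up to $O(K^n\omega^{-\infty})$, we have $\operatorname{Tr}E_i=\operatorname{Tr}_{L^2}(E_i\Phi)$. Applying (18) to $1_DE_i$ now gives
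$$|\operatorname{Tr}E_i|\le CK^{3n/2}\ell^{1/2}\omega^{2\eta}+CK^n\ell^{-5}\omega^{1/2-\sigma+\eta}.\tag{23}$$
Take $\ell=\omega^{-(\sigma-1/2)/10}$, and let $n$ be the largest integer with $K^n\le\ell^{-1/4}$. Finally, choose $\eta$ small. Every error in (22) and (23) is then bounded by a negative power of $\omega$, with an exponent independent of $\chi$. This proves Eq. (17).

## 5 The density of periods of periodic orbits: first band

Write $\simeq$ for equality up to a distribution whose product with any test function has Fourier transform $O(|\omega|^{-\delta_0})$. Such a remainder has no delta peaks. On $\tau>0$, Eq. (17) consists of the two relations
$$\sum_{\gamma\in\mathcal B}e^{-\gamma\tau}\simeq\sum_{p,\,k\ge1}\frac{\tau_p\,\delta(\tau-k\tau_p)}{\Lambda_p^k-1},\qquad\sum_{\gamma\in\mathcal B}e^{\gamma\tau}\simeq\sum_{p,\,k\ge1}\frac{\tau_p\,\delta(\tau-k\tau_p)}{1-\Lambda_p^{-k}} .\tag{24}$$
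The stabilities cancel in the difference, because
$$\frac1{1-\Lambda^{-1}}-\frac1{\Lambda-1}=1 .$$
Therefore
$$2\sum_{\gamma\in\mathcal B}\sinh(\gamma\tau)\simeq\sum_{p,\,k\ge1}\tau_p\,\delta(\tau-k\tau_p)=\tau\sum_{k\ge1}\frac{\rho(\tau/k)}{k^2}.$$
The repetitions are removed with the identity $\sum_{m|k}\mu(m)=\delta_{k,1}$. Let $\tau_{\min}$ be the shortest period. On any interval $0<\tau<\tau_*$, with $m_c=[\tau_*/\tau_{\min}]$,
$$\rho(\tau)\simeq\frac2\tau\sum_{m=1}^{m_c}\frac{\mu(m)}m\sum_{\gamma\in\mathcal B}\sinh\frac{\gamma\tau}m .\tag{25}$$

The remainder can now be eliminated. Fix $t\ne0$. In (17), take $\chi$ equal to one near $t$, with no other time $k\tau_p$ in its support. Multiply by $(2\pi)^{-1}e^{-\omega^2/\Omega^2-i\omega t}$ and integrate over $\omega$.

On the left side, $\chi(t')$ is then multiplied by the Gaussian $\frac{\Omega}{2\sqrt\pi}e^{-\Omega^2(t'-t)^2/4}$. Replacing $\chi$ by one changes each term by $O(\Omega^{-N}(1+|\gamma|)^{-N})$, for every $N$. These changes are summable, since $\mathcal B$ has polynomial growth and bounded real parts. Hence
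$$\frac{2\sqrt\pi}{\Omega}\sum_{\gamma\in\mathcal B}e^{\gamma^2/\Omega^2-\gamma t}=\sum_{k\tau_p=t}\frac{\tau_p}{|\Lambda_p^k-1|}+O(\Omega^{-\delta_0}).\tag{26}$$
Subtracting the values at $t=\tau$ from those at $t=-\tau$ leaves $\sum_{k\ge1}(\tau/k)\,\mathcal N(\tau/k)$. Möbius inversion gives, for every $\tau>0$ and every fixed $m_c\ge[\tau/\tau_{\min}]$,
$$\boxed{\ \mathcal N(\tau)=\frac{4\sqrt\pi}{\tau\,\Omega}\sum_{m=1}^{m_c}\mu(m)\sum_{\gamma\in\mathcal B}e^{\gamma^2/\Omega^2}\sinh\frac{\gamma\tau}m+O(\Omega^{-\delta_0}).\ }\tag{27}$$
The implied constant depends on $\tau$ and $m_c$. By (26), the terms with $m>\tau/\tau_{\min}$ tend to zero, so (4) follows.

Equations (25) and (27) are our main result. They hold for every flow satisfying the assumptions of § 2.1. Unlike (3), they contain no stability factor, use a single band, and recover even the shortest orbit exactly. They have three direct consequences.

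1. The first band determines the primitive periods with their multiplicities. It therefore determines the counting function, the Ruelle zeta function and the topological entropy.
2. This remains true if a part of $\mathcal B$ is unknown, provided that part has $o(\Omega)$ elements of modulus below $\Omega$. Such a part does not contribute to the limit in (26).
3. Suppose that primitive orbits of equal period have equal multipliers. Then (26) determines every $\Lambda_p$, by induction on the period. The first band thus fixes the spectral determinant, whose zeros are all the resonances [19].

## 6 Illustrative examples

### 6.1 Surfaces of constant negative curvature

In curvature $-1$ one has $\Lambda_p=e^{\tau_p}$. Up to finitely many points, $\mathcal B$ consists of the numbers $1/2\pm ip_j$, where $p_j^2+1/4$ runs over the eigenvalues of the Laplacian [20]. After multiplication by $e^{\pm\tau/2}$, both relations (24) give the peaks of Selberg's formula, with weights $\tau_p/[2\sinh(k\tau_p/2)]$. Equation (25) becomes
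$$\rho(\tau)\simeq\frac4\tau\sum_{m=1}^{m_c}\frac{\mu(m)}m\sinh\frac{\tau}{2m}\sum_j\cos\frac{p_j\tau}m .$$
This is the oscillatory density found in [1]. There it results from summing all the bands and multiplying by the stability factor. Here the first band suffices.

### 6.2 Surfaces of variable negative curvature

Consider a closed oriented surface whose curvature lies in $[-k_+^2,-k_-^2]$, with $0<k_-\le k_+<2k_-$. Comparison of Jacobi fields gives (5) with $\lambda_\pm=k_\pm$. So (27) counts the oriented primitive closed geodesics of each length. The stabilities need no longer be a function of the length, as (3) would require.

It follows that a continuous deformation of such metrics that preserves $\mathcal B$ consists of isometric metrics. Indeed, the length of the geodesic in each free homotopy class varies continuously in a fixed discrete set, and is therefore constant. These marked lengths determine a negatively curved surface up to isometry [21]. The corresponding statement for the orbit sum in (2) is treated in [22].

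### 6.3 Suspended cat maps

Suspend a matrix of $SL_2(\mathbb Z)$ with trace $N\ge3$, with constant return time one. The resulting flow is Anosov and preserves volume. It has orientable unstable bundle and satisfies (5), but it is not contact.

Correlations of smooth functions with zero mean on each torus decay faster than any exponential. The resonances are therefore $2\pi i\mathbb Z$, whatever the matrix. On the other hand, $\mathcal N(1)=N-2$. Without the contact assumption, no formula in terms of the resonances alone can give the density of periods.

## 7 Concluding remarks

The first band behaves like the spectrum of a damped wave equation, and its trace can be followed in both directions of time. The two directions weight the same periodic orbits differently, and their difference counts the orbits exactly. All the weights in (24) are positive. Orbits of equal period therefore cannot cancel, as they may in the quantum wave trace because of Maslov phases.

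The hypotheses mark the limits of the argument. The first band is known to be isolated as soon as $\lambda_+<3\lambda_-$ [9]. We require $\lambda_+<2\lambda_-$ so that its states lie in $H^{-\sigma}$ with $\sigma<1$, where the horocycle flow acts boundedly. In dimension $2d+1$ the number of resonances per unit frequency is of order $\omega^d$, and the gain of one derivative in (15) would not suffice for $d>1$.

Our estimates are at fixed time, so they do not replace the long-time bounds of [8,10]. Billiards with reflections, for which the flow is not smooth, are not covered.

## References

[1] P. Leboeuf, *Periodic orbit spectrum in terms of Ruelle–Pollicott resonances*, arXiv:nlin/0406042.

[2] M. Pollicott, Invent. Math. **81**, 413 (1985); D. Ruelle, Phys. Rev. Lett. **56**, 405 (1986).

[3] O. Butterley and C. Liverani, J. Mod. Dyn. **1**, 301 (2007); F. Faure and J. Sjöstrand, Commun. Math. Phys. **308**, 325 (2011).

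[4] V. Guillemin, Duke Math. J. **44**, 485 (1977).

[5] P. Cvitanović and B. Eckhardt, J. Phys. A **24**, L237 (1991).

[6] D. Fried, Commun. Math. Phys. **174**, 161 (1995).

[7] M. Jézéquel, Commun. Math. Phys. **385**, 1771 (2021).

[8] L. Jin and M. Zworski, Ann. Henri Poincaré **18**, 1 (2017); L. Jin and Z. Tao, *Flat trace estimates for Anosov flows* (2022).

[9] F. Faure and M. Tsujii, Commun. Amer. Math. Soc. **4**, 641 (2024).

[10] F. Faure, *Emergence of wave dynamics from Anosov geodesic flows*, arXiv:2612.51051.

[11] F. Faure and M. Tsujii, Astérisque **375** (2015).

[12] F. Faure and C. Guillarmou, *Horocyclic invariance of Ruelle resonant states for contact Anosov flows in dimension 3*, arXiv:1705.07965.

[13] M. Cekić and C. Guillarmou, *First band of Ruelle resonances for contact Anosov flows in dimension 3*, arXiv:2011.05959; S. Dyatlov, Ann. Inst. Fourier **66**, 55 (2016).

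[14] E. Landau, Math. Ann. **71**, 548 (1912); J. J. Duistermaat and V. Guillemin, Invent. Math. **29**, 39 (1975).

[15] S. Hurder and A. Katok, Publ. Math. IHÉS **72**, 5 (1990).

[16] S. Alinhac, Commun. Partial Differential Equations **11**, 87 (1986); M. Taylor, *Pseudodifferential Operators and Nonlinear PDE* (Birkhäuser, 1991).

[17] L. Gearhart, Trans. Amer. Math. Soc. **236**, 385 (1978); J. Prüss, Trans. Amer. Math. Soc. **284**, 847 (1984).

[18] J. Dixmier and P. Malliavin, Bull. Sci. Math. **102**, 305 (1978).

[19] P. Giulietti, C. Liverani and M. Pollicott, Ann. of Math. **178**, 687 (2013); S. Dyatlov and M. Zworski, Ann. Sci. Éc. Norm. Supér. **49**, 543 (2016).

[20] S. Dyatlov, F. Faure and C. Guillarmou, Anal. PDE **8**, 923 (2015).

[21] J.-P. Otal, Ann. of Math. **131**, 151 (1990); C. Croke, Comment. Math. Helv. **65**, 150 (1990).

[22] H. Lam, *First variation of flat traces on negatively curved surfaces*, arXiv:2602.12230.
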